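# All-genus quantization and formality of open string field theory for Calabi–Yau categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulmer showed that a splitting of the noncommutative Hodge filtration trivializes the closed sector of the open-closed string field theory of a cyclic $A_\infty$-category. Assuming smoothness and an unproved statement about open-closed string vertices, he deduced that the endomorphism algebra of an object with zero Chern character can be quantized. We remove both assumptions, quantize the whole category, and show that every partial quantization extends. We then trivialize the interacting open sector as well, as a Beilinson–Drinfeld algebra. For smooth $\mathbb Z$-graded categories we obtain a necessary and sufficient condition for a quantization to exist.

## 1. Results

### 1.1 The problem

Let $k$ be a field of characteristic zero. All spaces are $\mathbb Z/2$-graded and the Koszul sign rule applies. Let $\mathcal C$ be a small, strictly unital $A_\infty$-category with finite-dimensional Hom spaces and an odd nondegenerate cyclic pairing. This includes $\mathbb Z$-graded cyclic categories of odd dimension. For these, all operators below are homogeneous and all choices can be made homogeneous.

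Let $\bar L$ be the cyclic cochain complex of $\mathcal C$, which consists of series of nonempty cyclic words. Its cohomology is $HC^*(\mathcal C)$; we suppress parity shifts in the names of homology groups.

Fix a finite-dimensional even space $W$ and *weights* $\nu_\lambda\in W$, one for each object $\lambda$, almost all zero. The empty cyclic word at $\lambda$ is identified with $\nu_\lambda$. Put
$$L=W\oplus\bar L,\qquad \mathcal F=\prod_{g,b\ge0}\gamma^g\,\mathrm{Sym}^bL,$$
with completed symmetric powers. This is a Beilinson–Drinfeld (BD) algebra with differential $\Delta=\nabla+\gamma\delta$, recalled in §2.

The *loop order* of $\gamma^g\mathrm{Sym}^bL$ is $n=2g+b-1$, and $\mathcal F_n$ denotes the part of order $n$. The $A_\infty$-structure, including $m_1$, is encoded by its Hamiltonian $I\in\mathcal F_0$. A **quantization** of $\mathcal C$ is an even element $S=I+\sum_{n\ge1}S_n$, with $S_n\in\mathcal F_n$, such that
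$$K(S):=\Delta S+\tfrac12\{S,S\}=0.$$
We write $\mathcal F^S$ for $\mathcal F$ with the differential $\Delta+\{S,-\}$. Terms of $S$ containing no letters are closed and central, so they can be deleted if desired.

For $W=0$, quantizations are Barannikov's quantum $A_\infty$-structures [B1]. For finitely many objects with independent weights, they are the quantizations of [H, GGHZ, U], and $\mathcal F^S$ is the algebra $\mathcal F^q$ of [U].

We use two hypotheses.

* **(D)** The map $HH_*(\mathcal C)\to HC_*(\mathcal C)$ is injective.
* **(T)** $\sum_\lambda \mathrm{ch}(\lambda)\otimes\nu_\lambda=0$ in $HC^-_*(\mathcal C)\otimes W$.

Condition (D) is Hodge-to-de Rham degeneration. It holds whenever the Hodge filtration has a splitting, since a splitting identifies the map with $HH_*\subset HH_*[u^{-1}]$. By Kaledin's theorem [Ka], it holds if $\mathcal C$ is $\mathbb Z$-graded and smooth. Condition (T) is vacuous when $W=0$.

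### 1.2 Previous results

The strongest general results known to me are the following theorems of Ulmer [U, Theorems K and L; U2]. They build on the closed-sector formality theorem of Căldăraru–Tu [CT]. Let $\mathcal F^c$ be the closed BD algebra of $\mathcal C$.

* **Theorem K.** A splitting gives an $L_\infty$-quasi-isomorphism $\mathcal F^c\otimes\mathcal F^o\rightsquigarrow(\mathcal F^c)^{\rm Triv}\otimes\mathcal F^o$. The open factor $\mathcal F^o$ may be replaced by any BD algebra, and it is left unchanged.
* **Theorem L.** Suppose that $\mathcal C$ is smooth, has a splitting, and that $\mathrm{ch}(\lambda)=0$. Suppose also that Assumption $(*)$ holds, that is, a certain open-closed master equation has a solution. Then $\mathrm{End}(\lambda)$ has a quantization with $W=k\nu_\lambda$. Assumption $(*)$ is deferred there to work in preparation by Amorim and Tu.

Quantizations were known unconditionally under chain-level hypotheses. These are that $\Delta I=0$ [H, B2], or that there is a cyclic dg model on which all ribbon graph sums are defined [B2]. The obstruction theory is set up in [GGHZ, §6].

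At loop order zero, Tu [Tu] proved that the dg Lie algebra $\bar L$ is homotopy abelian for smooth algebras satisfying (D). See [KKP, Iw] for the analogous statement about Hochschild cochains.

### 1.3 What is new

**Theorem 1 (quantization).** *Assume* (D) *and* (T)*. Let $n\geq 1$, and let $S=I+S_1+\dots+S_{n-1}$ be even, with $K(S)$ vanishing in orders below $n$. Then $S$ extends to a quantization. In particular $\mathcal C$ has a quantization. So does every full subcategory containing the objects of nonzero weight.*

With one nonzero weight, this gives the existence statement of Theorem L without smoothness and without Assumption $(*)$. With $W=0$, it shows that every smooth $\mathbb Z$-graded $\mathcal C$, and the endomorphism algebra of each of its objects, has a quantum $A_\infty$-structure.

**Theorem 2 (formality).** *Assume* (D) *and* (T)*, and let $S$ be any quantization of $\mathcal C$. Give*
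$$\mathcal H=\prod_{g,b\ge0}\gamma^g\,\mathrm{Sym}^b\big(W\oplus HC^*(\mathcal C)\big)$$
*the zero differential and the zero bracket.*

*(a) There are morphisms of BD algebras $\mathcal F^S\leftarrow\mathcal P\to\mathcal H$ that are filtered quasi-isomorphisms for the loop order.*

*(b) If $\mathcal C$ has a splitting, a zigzag of BD quasi-isomorphisms connects $\mathcal F^c\,\widehat\otimes\,\mathcal F^S$ to $\mathrm{Sym}(HH_*(\mathcal C)[u^{-1}])\,\widehat\otimes\,\mathcal H$, with zero differential and zero bracket.*

Part (b) strengthens Theorem K for the interacting theory: both factors become trivial, and the products are preserved. Part (a) extends Tu's theorem to all loop orders and removes its smoothness hypothesis. It also gives $H(\mathcal F^S)\cong\mathcal H$.

**Theorem 3 (sharpness).**

*(a) Let $\mathcal C$ be $\mathbb Z$-graded and smooth. The following are equivalent: $\mathcal C$ has a quantization; the master equation is solvable through order one;* (T) *holds.*

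*(b) Hypothesis* (D) *cannot be omitted from Theorem 1, even for $W=0$.*

We do not treat even pairings, and we do not prove Assumption $(*)$ itself.

### 1.4 Method and credits

We expand the action around a universal Maurer–Cartan element whose twisted complex is contractible. Near that point the BD algebra is equivalent to a central subalgebra, and a scaling symmetry kills every obstruction of order at least two. Hypotheses (D) and (T) ensure that no cohomology is lost in this expansion.

Proving unobstructedness by mapping injectively to a homotopy abelian object is a standard strategy [KKP, Ia]. That obstructions die in periodic cyclic homology appears, for classical Calabi–Yau deformations, in [TV]. Section 3 uses Quillen's four-term sequence [Q] and Goodwillie's argument with an Euler derivation [G]. The special role of the one-loop anomaly is familiar from Costello–Li [CL].

## 2. Words and operators

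### Series

Put $V_{\lambda\mu}=\Pi\,\mathcal C(\lambda,\mu)$. The operations $m_i$ on $V$ are odd. The units $e_\lambda$ are odd and satisfy
$$m_2(e,v)=v,\qquad m_2(v,e)=(-1)^{|v|+1}v,\qquad m_i(\dots,e,\dots)=0\quad(i\ne2).$$

A *letter* is a basis vector of some $V_{\lambda\mu}^*$, viewed as an arrow $\lambda\to\mu$. Let $T$ be the algebra of all series of paths, including the empty paths $1_\lambda$.

A space $X$ of series is the dual of a space $X^\vee$ with a basis indexed by monomials. An operator is *continuous* if each output coefficient depends on finitely many input coefficients. The substitutions and contractions below are continuous, because Hom spaces are finite-dimensional and almost all weights vanish. By duality, cohomology commutes with completed tensor and symmetric powers.

### The universal Maurer–Cartan element

For a path algebra $R$ on the same objects, extend the $m_i$ to
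$$R\boxtimes V=\prod_{\lambda,\mu}1_\lambda R1_\mu\otimes V_{\lambda\mu}$$
by multiplying coefficients in order. The unit is $e=\sum1_\lambda\otimes e_\lambda$.

Let $x\in T\boxtimes V$ be the canonical even element whose coefficients are the letters. Define an odd derivation $Q$ of $T$ by
$$Qx=-M(x),\qquad M(x)=\sum_{i\ge1}m_i(x,\dots,x).$$
The $A_\infty$-relations say that $Q^2=0$. The induced operator on cyclic words is the differential of $\bar L$, and $QW=0$.

Let $m_i^x$ be the operations obtained by inserting $x$ in all possible ways. Then $d_x=Q+m_1^x$ and $m_2^x,m_3^x,\dots$ form an $A_\infty$-structure with strict unit $e$.

### The BD structure

Using the inverse pairing, $\nabla$ contracts two letters of one cyclic word and splits the word in two. The operator $\delta$ contracts letters of two different words and joins them. The bracket is
$$\{f,g\}=\delta(fg)-(\delta f)g-(-1)^{|f|}f\,\delta g.$$
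The operator $\Delta$ raises loop order by one, and the bracket adds loop orders. We normalize $I$ so that $\{I,-\}=Q$. It satisfies $\{I,I\}=0$.

All signs are fixed by the following matrix description [GGHZ, §4; U, §8.2]. Replace each letter $\lambda\to\mu$ by a generic $N_\lambda\times N_\mu$ matrix of the same parity, and each cyclic word by its trace. Then $\nabla+\delta$ becomes the usual odd Laplacian with constant coefficients.

For large sizes there are no linear relations among trace monomials. So the identities of the ordinary BV calculus hold for words with independent weights. They persist when we specialize the weights and complete.

The same argument applies if we add *spectator* letters, which pair trivially with all letters and act as matrix parameters. In particular, consider an odd derivation that kills the paired letters and sends spectators to series in spectators. It anticommutes with $\nabla$ and $\delta$, and so it is a derivation of the bracket.

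In any BD algebra with differential $\Delta$, put $D_S=\Delta+\{S,-\}$. For even $S$ and $U$ we have the standard identities
$$D_SK(S)=0,\qquad D_S^2=\pm\{K(S),-\},\qquad K(S+U)=K(S)+D_SU+\tfrac12\{U,U\}.\tag{1}$$

Let $S$ be as in Theorem 1, and let $o_n\in\mathcal F_n$ be the order $n$ term of $K(S)$. By (1), $Qo_n=0$, and $S$ extends by one more order exactly when $o_n$ is $Q$-exact. Note that $o_1=\nabla I$.

## 3. Adjoining a contraction

Adjoin a second copy of the letters, with canonical even element $\varepsilon$. Extend $Q$ by
$$Q\varepsilon=e-m_1^x(\varepsilon),\qquad\text{that is,}\qquad d_x\varepsilon=e.\tag{2}$$
Then $Q^2\varepsilon=d_x^2\varepsilon=d_xe=0$.

The differential does not increase the number of $\varepsilon$-letters. Let $L_J$ be the complex of series of cyclic words in $x$ and $\varepsilon$ of $\varepsilon$-degree at most $J$, including $W$. Put
$$\bar L_J=L_J/W,\qquad L'=\bigcup_JL_J,\qquad \bar L'=L'/W.$$
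Thus $L_0=L$. We do not complete in $\varepsilon$. The goal of this section is the following result.

**Proposition 4.** *Assume* (D) *and* (T)*. There is a chain map $r:L'\to H(L)$, continuous on every $L_J$, whose restriction to $L$ induces the identity on cohomology.*

**Lemma 5.** *Adjoin a third copy of the letters, with canonical even element $y$. Let $Q_1$ be the derivation equal to $Q$ on $x$ and $\varepsilon$, with $Q_1y=-m_1^x(y)$. Let $\kappa$ be the odd derivation with*
$$\kappa x=\kappa\varepsilon=0,\qquad \kappa y=-m_2^x(\varepsilon,y).$$
*Then $[Q_1,\kappa]$ acts as $p$ on monomials with $p$ letters $y$.*

*Proof.* Both sides are derivations that vanish on $x$ and $\varepsilon$. With $d_x=Q_1+m_1^x$ we have $d_xy=0$. Hence
$$[Q_1,\kappa]y=d_x(\kappa y)=m_2^x(d_x\varepsilon,y)+m_2^x(\varepsilon,d_xy)=m_2^x(e,y)=y.\qquad\square$$

### The periodicity operator

Let $P_J$ be the complex of series of closed paths of $\varepsilon$-degree at most $J$, modulo empty paths. Let $\Omega_J$ be the corresponding complex of cyclic one-forms. Its monomials are cyclic words $a\,d\xi$ with one marked letter $d\xi$. Here $d$ is an even derivation commuting with $Q$, and $d\varepsilon$ has $\varepsilon$-degree one.

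There is an exact sequence of complexes
$$0\to\bar L_J\xrightarrow{\,d\,}\Omega_J\xrightarrow{\,\beta\,}P_J\to\bar L_J\to0,\qquad\beta(a\,d\xi)=[a,\xi].\tag{3}$$
The map $\beta$ commutes with $Q$ because $\beta(a\,db)=[a,b]$ for all paths $a,b$. On words of fixed length, $d$ is the norm map of the cyclic group, and $\beta$ is $1-\tau$ for the cyclic rotation $\tau$. This gives exactness.

Let $\sigma$ be the composite of the two connecting maps
$$H(\bar L_J)\to H(\operatorname{im}\beta)\to H(\bar L_J).$$
It is natural in $J$ and for strict unital functors.

**Lemma 6.**

1. *A class in $H(\bar L_J)$ killed by $\sigma$ maps to zero in $H(\bar L_{J+2})$. Hence $\sigma$ is injective on $H(\bar L')$.*
2. *The kernel and cokernel of $H(\bar L)\to H(\bar L_J)$ are killed by $\sigma^J$.*
3. *Under* (D)*, $\sigma$ is injective on $H(\bar L)$.*

*Proof.* We first show that $P_J$ is acyclic. Let $s$ remove the first letter of a path and evaluate it by the rule $sx=e$, $s\varepsilon=0$. Let $s$ vanish on empty paths. Strict unitality gives
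$$sQx=m_2(e,x)=x,\qquad sQ\varepsilon=m_2(e,\varepsilon)=\varepsilon.$$
For a letter $\xi$ and a path $a$, it follows that
$$(Qs+sQ)(\xi a)=s(Q\xi\cdot a)=\xi a+(Q\xi)_0\,s(a),$$
where $(Q\xi)_0$ is the constant term of $Q\xi$. The last summand lowers the $\varepsilon$-degree. So $[Q,s]$ is an invertible, null-homotopic map of $P_J$, and $P_J$ is acyclic.

The first connecting map is therefore bijective. It identifies $\ker\sigma$ with the image of $H(\Omega_J)\to H(\operatorname{im}\beta)$.

(1) The forms whose marked letter is a $dx$ make up a subcomplex of $\Omega_J$, and $Q(dx)=-m_1^x(dx)$. In the quotient, $Q(d\varepsilon)=-m_1^x(d\varepsilon)$. Lemma 5 with $p=1$ applies to both complexes, and $\kappa$ raises the $\varepsilon$-degree by one. So for each of them, passing from $J$ to $J+1$ is zero on cohomology. Hence $H(\Omega_J)\to H(\Omega_{J+2})$ is zero, which proves (1).

(2) Let $J\ge1$, and take the quotient of (3) by the sequence for $J-1$. The differential of this quotient preserves the $\varepsilon$-degree. Contraction with the Euler derivation,
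$$a\,d\varepsilon\mapsto a\varepsilon,\qquad a\,dx\mapsto0,$$
is therefore a chain map. Its composite with $d$ is multiplication by $J$. Thus $d$ is split injective, and $\sigma=0$ on $H(\bar L_J/\bar L_{J-1})$.

Up to sign, $\sigma$ commutes with the long exact sequence of the pair. So it kills the kernel and cokernel of $H(\bar L_{J-1})\to H(\bar L_J)$. Now iterate.

(3) The map $d:\bar L\to\Omega_0$ is dual to the projection from Hochschild chains to Connes' cyclic complex [KS, §7]. By (D) it is surjective on cohomology. Hence $H(\Omega_0)\to H(\operatorname{im}\beta)$ is zero. $\square$

### Proof of Proposition 4

*Step 1: $H(\bar L)\to H(\bar L')$ is injective.* This follows from parts 2 and 3 of Lemma 6.

*Step 2: $W\to H(L')$ is injective.* Let $i_\lambda:k\to\mathcal C$ be the unit functor at $\lambda$. On cyclic homology it sends the generator $u^{-a}$ to $u^{-a}\mathrm{ch}(\lambda)$. So (T) gives
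$$\sum_\lambda i_\lambda^*f\otimes\nu_\lambda=0\quad\text{in }HC^*(k)\otimes W,\qquad\text{for all } f\in HC^*(\mathcal C).\tag{4}$$

For the category $k$, let $\partial:\bar L'(k)\to k$ take the coefficient of the empty word in $Q$. It vanishes on coboundaries, because $Q^2=0$.

Suppose that $w=Qg$ lies in $W$, with $g\in L'$. The image $\bar g\in\bar L'$ is a cocycle, and (2) gives
$$w=\sum_\lambda\partial(i_\lambda^*\bar g)\,\nu_\lambda.$$
By Lemma 6(2), some $\sigma^J[\bar g]$ comes from $HC^*(\mathcal C)$. By (4), $\sigma^J$ then kills the class
$$\sum_\lambda i_\lambda^*[\bar g]\otimes\nu_\lambda\in H(\bar L'(k))\otimes W.$$
This class is zero by Lemma 6(1) for the category $k$. Applying $\partial$ gives $w=0$.

Steps 1 and 2 show that $H(L)\to H(L')$ is injective.

*Step 3: a class $\alpha\in H(L_J)$ that dies in $H(L')$ already dies in $H(L_{3J})$.* Let $\bar\alpha$ be its image in $H(\bar L_J)$. The class $\sigma^J\bar\alpha$ comes from $H(\bar L)$ and dies in $H(\bar L')$, so it is zero by Step 1. Applying Lemma 6(1) $J$ times shows that $\bar\alpha$ dies in $H(\bar L_{3J})$. The image of $\alpha$ in $H(L_{3J})$ therefore comes from $W$, and it is zero by Step 2.

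*Step 4: construction of $r$.* Dually, the tower $H(L_J^\vee)$ satisfies the Mittag-Leffler condition by Step 3, and each term surjects onto $H(L^\vee)$. So every class in $H(L^\vee)$ lifts to $\varprojlim H(L_J^\vee)$.

The maps $L_{J+1}^\vee\to L_J^\vee$ are surjective, so such a lift is represented by a compatible sequence of cycles. Choose one for each element of a basis of $H(L^\vee)$. Evaluation on these cycles defines the required map $r:L'\to H(L^\vee)^*=H(L)$. $\square$

## 4. The one-loop obstruction

Consider formal sums of operators $v\mapsto a\,\phi(v)\,b$. Here $a$ is a path in $x$, $b$ is a path in $x$ and $\varepsilon$, and $\phi$ is a linear map between Hom spaces with matching endpoints. We require bounded $\varepsilon$-degree for each length of $a$.

These sums form a dg algebra under composition. It has a supertrace that commutes with $Q$ and vanishes on supercommutators. The supertrace sends the operator above to $\mathrm{str}(\phi)\,[a]\otimes[b]$, with its Koszul sign, if $\phi$ is an endomorphism of one $V_{\lambda\mu}$. Otherwise it gives zero.

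Put $\ell=m_1^x$ and $\Theta=\mathrm{str}\,\ell\in L\,\widehat\otimes\,L$. Then $\Theta$ is graded symmetric, and
$$\nabla I=\pm\tfrac12\,\mathrm{mult}(\Theta)\in\mathrm{Sym}^2L,\tag{5}$$
with one overall sign.

To see this, use the matrix description. The Laplacian of $I$ is half the divergence of its Hamiltonian vector field. The Jacobian of that vector field is $-\ell$, and the trace of $v\mapsto avb$ on matrices is $\mathrm{Tr}(a)\mathrm{Tr}(b)$. This gives (5). In terms of words, $\pm\Theta$ is the sum over *ordered* pairs of contracted letters of $I$, which shows the symmetry.

**Proposition 7.** *Under* (D) *and* (T)*, $\nabla I$ is $Q$-exact.*

*Proof.* Write $\ell=\ell_0+\ell_+$, where $\ell_0(v)=\sum_im_i(v,x,\dots,x)$ collects the terms with empty left path. Both $D_0=Q+\ell_0$ and $D_0+\ell_+$ square to zero. Hence $[D_0,\ell_+]=-\ell_+^2$.

Put
$$h(v)=\sum m_i(v,x,\dots,x,\varepsilon,x,\dots,x).$$
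The twisted $A_\infty$-relation and (2) give
$$[D_0,h](v)=-(-1)^{|v|}m_2(v,e)=v.$$
For $g=1+h\ell_+$ it follows that
$$[D_0,g]=\ell_++h\ell_+^2=g\,\ell_+.$$
The series for $g^{-1}$ and $\log g$ converge, since $\ell_+$ increases the length of the left path. Also $\mathrm{str}(g^{-1}[\ell_0,g])=0$. Therefore
$$\mathrm{str}\,\ell_+=\mathrm{str}\big(g^{-1}[D_0,g]\big)=Q\,\mathrm{str}\log g\qquad\text{in }\mathrm{Hom}(\bar L^\vee,L').$$

Compose with $r$. Since $r|_L$ is a quasi-isomorphism, the cocycle $\mathrm{str}\,\ell_+$ is already exact in $\mathrm{Hom}(\bar L^\vee,L)=\bar L\,\widehat\otimes\,L$.

Thus the components of $\Theta$ in $\bar L\,\widehat\otimes\,\bar L$ and $\bar L\otimes W$ are exact. By symmetry, so is the component in $W\otimes\bar L$. The component in $W\otimes W$ vanishes because $\Theta$ is odd. Now apply (5). $\square$

## 5. Higher loops

### Expansion around the contractible point

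Use the three alphabets $x,\varepsilon,y$. Give the $y$-letters the pairing that the $x$-letters have in $\mathcal F$, and now treat $x$ and $\varepsilon$ as spectators.

Let $\mathcal F'_n$ be the space of series of loop order $n$ in $\gamma$, $W$ and cyclic words in these letters, subject to one condition: for each $p$, the terms with $p$ letters $y$ have bounded $\varepsilon$-degree. Put $\mathcal F'=\prod_n\mathcal F'_n$.

Let $\mathcal Z\subset\mathcal F'$ be the subalgebra of series without $y$, and let $\pi:\mathcal F'\to\mathcal Z$ set $y=0$. Elements of $\mathcal Z$ are central for the bracket and are killed by $\Delta$.

Set $z=x+y$. The $z$-letters pair in the same way as the $y$-letters. Define an odd derivation $Q_0$ and an even derivation $E_z$ by
$$Q_0x=Qx,\quad Q_0\varepsilon=Q\varepsilon,\quad Q_0z=0;\qquad E_zx=E_z\varepsilon=0,\quad E_zz=z.$$
The operators $Q_0$, $E_z$, $\Delta$ and the bracket lower the total $y$-degree by at most two. They do not raise the total $\varepsilon$-degree. So all of them are defined on $\mathcal F'$.

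Apply §2 to the alphabets $x,\varepsilon,z$. It shows that $\mathcal F'$ is a BD algebra with differential $Q_0+\Delta$, and that
$$j:\mathcal F\to\mathcal F',\qquad f(x)\mapsto f(z),$$
is a BD morphism.

Extend $Q$ to $\mathcal F'$ by $Q=Q_0+\{jI,-\}$. This derivation agrees with the previous $Q$ on $x$ and $\varepsilon$, and
$$Qy=M(x)-M(x+y)=-m_1^x(y)+O(y^2).$$
Both $j$ and $\pi$ commute with $Q$.

**Lemma 8.** *For the differential $Q$, the inclusion $\mathcal Z_n\to\mathcal F'_n$ is a quasi-isomorphism, with inverse $\pi$ on cohomology.*

*Proof.* We have $\mathcal F'_n=\mathcal Z_n\oplus\ker\pi$ as complexes. The second summand is complete for the $y$-degree. Its associated graded differential is $Q_1$, which is acyclic in every degree $p\ge1$ by Lemma 5. $\square$

The next statement needs neither (D) nor (T).

**Proposition 9.** *For $n\ge2$, the image $\pi j(o_n)$ of the obstruction is exact in $\mathcal Z_n$.*

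*Proof.* Put $c=\pi j(o_n)$. By Lemma 8 there is an even $U\in\mathcal F'_n$ with $j(o_n)+QU=c$. Put $S'=jS+U$. By (1),
$$(Q_0+\Delta)S'+\tfrac12\{S',S'\}\equiv c\pmod{\mathcal F'_{>n}}.\tag{6}$$

Since $c$ is central, $D=Q_0+\Delta+\{S',-\}$ squares to zero on $\mathcal F'_{\ge0}/\mathcal F'_{>n}$. Its restriction to $\mathcal Z$ is $Q$, and its associated graded for the loop order is also $Q$. By Lemma 8, the inclusion
$$\bigoplus_{i=0}^n(\mathcal Z_i,Q)\longrightarrow(\mathcal F'_{\ge0}/\mathcal F'_{>n},D)\tag{7}$$
is a quasi-isomorphism.

Now let $E$ act on $\mathcal F'_i$ by
$$E=(i-1)+\tfrac12E_z.$$
It has three properties.

* It commutes with $Q_0$, which preserves both the loop order and the number of $z$-letters.
* It commutes with $\Delta$, which raises the loop order by one and removes two $z$-letters.
* It is a derivation of the bracket, which adds loop orders and removes two $z$-letters.

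Applying $E$ to (6) therefore gives
$$D(ES')\equiv Ec=(n-1)\,c\pmod{\mathcal F'_{>n}}.$$
As $n\ne1$, the cocycle $c$ is exact in the target of (7). So it is exact in the source, and hence in $\mathcal Z_n$. $\square$

### Proof of Theorem 1

We have
$$\mathcal Z_n=\bigoplus_{2g+b-1=n}\gamma^g\bigcup_J\mathrm{Sym}^bL_J.$$
Proposition 4 therefore gives a morphism of dg algebras $\rho=\mathrm{Sym}(r):\mathcal Z\to\mathcal H$, linear over $k[[\gamma]]$. By the Künneth formula,
$$\rho\,\pi j=\mathrm{Sym}(r|_L):(\mathcal F_n,Q)\longrightarrow\mathcal H_n\quad\text{is a quasi-isomorphism.}\tag{8}$$

By Proposition 9 and (8), $o_n$ is exact for $n\ge2$. By Proposition 7, $o_1$ is exact. Hence every partial solution extends, order by order.

Finally, let $\Lambda$ be a full subcategory containing all objects of nonzero weight. Send every word that visits an object outside $\Lambda$ to zero. A contraction can remove the last occurrence of an object $\mu$ only by creating the empty word $\nu_\mu$, which is zero for $\mu\notin\Lambda$. So this restriction commutes with $\Delta$ and the bracket. It takes a quantization of $\mathcal C$ to a quantization of $\Lambda$. $\square$

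## 6. Proof of Theorem 2

**(a)** Give $\mathcal F'$ the differential $Q_0+\Delta+\{jS,-\}$. Then $j:\mathcal F^S\to\mathcal F'$ and the inclusion $(\mathcal Z,Q)\to\mathcal F'$ are BD morphisms.

Let $k[t,dt]$ be the polynomial de Rham algebra of the interval. Define the homotopy fibre product
$$\mathcal P=\Big\{(f,\omega,\zeta)\in\mathcal F^S\times\prod_n\big(k[t,dt]\otimes\mathcal F'_n\big)\times\mathcal Z\ :\ \omega|_{t=0}=jf,\ \ \omega|_{t=1}=\zeta\Big\}.$$
It is a BD algebra under componentwise operations. The maps $(f,\omega,\zeta)\mapsto f$ and $(f,\omega,\zeta)\mapsto\rho(\zeta)$ are BD morphisms to $\mathcal F^S$ and $\mathcal H$.

Pass to the associated graded for the loop order, where the differentials of $\mathcal F^S$ and $\mathcal F'$ become $Q$. By Lemma 8, the projection $\mathcal P_n\to\mathcal F_n$ is a quasi-isomorphism. Under this identification, $\mathcal P_n\to\mathcal Z_n$ induces $\pi j$ on cohomology. By (8), $\mathcal P_n\to\mathcal H_n$ is a quasi-isomorphism too. The filtrations are complete, so (a) follows.

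**(b)** The closed algebra is $\mathcal F^c=\mathrm{Sym}(X)[[\gamma]]$, where $X$ is the shifted complex $CH_*(\mathcal C)[u^{-1}]$. Its differential is $d_X+\gamma\Delta_c$, where $d_X=d_{\rm Hoch}+uB$ and $\Delta_c$ contracts with a symmetric bilinear form.

Given a splitting, that form is exact [CT, §7], as used in [U, §12.2]. So $\Delta_c=[d_X,G]$, where $G$ is the contraction with an even symmetric form. Such contractions commute with each other. Hence
$$e^{-\gamma tG}(d_X+d_t)\,e^{\gamma tG}=d_X+d_t+\gamma\,(t\Delta_c+dt\,G),$$
where $d_t$ is the de Rham differential. This is a BD differential on $\mathrm{Sym}(X)[t,dt][[\gamma]]$. Evaluation at $t=1$ and at $t=0$ gives BD morphisms to $\mathcal F^c$ and to $(\mathrm{Sym}(X)[[\gamma]],d_X)$ with zero bracket.

Tensor with $\mathcal F^S$ over $k[[\gamma]]$ and complete in the loop order. Multiplication by $\gamma$ raises that order, so both evaluations are quasi-isomorphisms on the associated graded. This connects $\mathcal F^c\,\widehat\otimes\,\mathcal F^S$ to $\mathrm{Sym}(X)\,\widehat\otimes\,\mathcal F^S$.

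The first factor is now a commutative dg algebra. Apply (a) to the second factor, and a quasi-isomorphism $X\to HH_*(\mathcal C)[u^{-1}]$ to the first. $\square$

## 7. Proof of Theorem 3

**(a)** Hypothesis (D) holds by [Ka], so (T) implies the existence of a quantization by Theorem 1. It remains to show that exactness of $\nabla I$ implies (T).

The complex $W\otimes\bar L$ is a direct summand of $\mathrm{Sym}^2L$. By (5) and the symmetry of $\Theta$, the component of $\nabla I$ in this summand is $\pm\sum_\lambda\nu_\lambda\otimes\theta_\lambda$, where
$$\theta_\lambda=\mathrm{str}_{V_{\lambda\bullet}}\Big(v\mapsto\sum_{i\ge2}m_i(v,x,\dots,x)\Big).$$
The maps $m_i(-,a_1,\dots,a_{i-1})$ are the components of the Yoneda functor $Y_\lambda=\mathcal C(\lambda,-)$ to finite-dimensional complexes. So, up to an overall sign, $\theta_\lambda$ is the pullback of the supertrace cocycle along $Y_\lambda$. In other words, it represents the $u^0$-coefficient of
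$$(Y_\lambda)_*:HC_*(\mathcal C)\to HC_*(k)=k[u^{-1}].$$

Suppose that $\nabla I$ is exact. Fix $\varphi\in W^*$ and put $\Phi=\sum_\lambda\varphi(\nu_\lambda)(Y_\lambda)_*$. The $u^0$-coefficient of $\Phi$ vanishes on $HC_*(\mathcal C)$. Apply this to the classes $u^{-a}\alpha$, with $\alpha\in HC^-_*(\mathcal C)$ and $a\ge0$. It follows that $\Phi:HC^-_*(\mathcal C)\to k[[u]]$ is zero.

On negative cyclic homology, $(Y_\lambda)_*$ is the higher residue pairing with $\mathrm{ch}(\lambda)$. Indeed, that pairing is the Künneth map followed by the map induced by the Hom functor [She, §5].

For smooth and proper $\mathcal C$, the module $HC^-_*(\mathcal C)$ is free of finite rank over $k[[u]]$, with reduction $HH_*(\mathcal C)$ [Ka]. The reduction of the pairing is perfect [Shk]. So the pairing is nondegenerate, and $\sum_\lambda\varphi(\nu_\lambda)\mathrm{ch}(\lambda)=0$. As $\varphi$ was arbitrary, (T) holds.

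**(b)** Efimov [E] constructed a finite-dimensional minimal $A_\infty$-algebra $A$ with elements $a,b$ such that the supertrace of $v\mapsto m_3(a,v,b)$, with Koszul signs, is nonzero. Adjoining a strict unit, if necessary, does not change this supertrace.

Let $\mathcal A$ be the category with objects $1,2$ and
$$\mathcal A(1,1)=\mathcal A(1,2)=\mathcal A(2,2)=A,\qquad\mathcal A(2,1)=0,$$
with the operations of $A$. Let $\mathcal C=\mathcal A\oplus\Pi\mathcal A^*$ be its trivial extension by the dual bimodule. It is minimal and strictly unital, and evaluation is an odd cyclic pairing on it.

Since $\mathcal C(1,2)=A$, the value of $\Theta$ on $a\in\mathcal C(1,1)$ and $b\in\mathcal C(2,2)$ is Efimov's supertrace, up to sign. So $\nabla I$ contains a product of two one-letter words with nonzero coefficient.

On the other hand, $m_1=0$, so $Q$ strictly increases the length of every nonempty word, and it kills $W$. No coboundary contains such a product. Hence $\nabla I$ is not exact, and $\mathcal C$ has no quantization for any choice of weights. $\square$
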